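\documentclass[11pt,a4paper]{amsart}
\usepackage{amsmath,amssymb}
\usepackage{geometry}
\usepackage{hyperref}

\newcommand{\R}{\mathbf R}
\newcommand{\C}{\mathbf C}
\newcommand{\PP}{\mathbf P}
\newcommand{\1}{\mathbf 1}
\newcommand{\ph}{\varphi}
\newcommand{\w}{\wedge}
\newcommand{\E}{\mathcal E}
\newcommand{\cC}{\mathcal C}
\DeclareMathOperator{\dist}{dist}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{df}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}
\newtheorem{ex}[thm]{Example}
\numberwithin{equation}{section}

\title[Limits of regularized mixed Monge-Amp\`ere products]{On the limits of regularized mixed Monge-Amp\`ere products of functions with analytic singularities}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

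\begin{abstract}
L\"ark\"ang, Sera and Wulcan regularized mixed Monge-Amp\`ere products of quasiplurisubharmonic functions with analytic singularities along so-called admissible paths, assuming that the functions are smooth modulo their logarithmic parts. We remove this assumption, and we show that the regularization converges to their product, for all background forms and cut-offs, if and only if the path goes deep into a certain convex polyhedral cone. We also prove that a limit exists along every ray, in particular along the diagonal, and we compute it outside finitely many hyperplanes. The main tool is the convexity of the Monge-Amp\`ere energy.
\end{abstract}

\maketitle

\section{Introduction}

Let $X$ be a complex manifold of dimension $n$ and let $d^c=(\partial-\bar\partial)/4\pi i$. By the work of Bedford and Taylor, \cite{BT1}, the product $dd^cu_r\w\cdots\w dd^cu_1$ makes sense for locally bounded plurisubharmonic (psh) functions, and hence for locally bounded quasiplurisubharmonic (qpsh) functions. It is symmetric and continuous along decreasing sequences. For unbounded functions these properties survive only under restrictions, for instance on the size of the singular sets, \cite{De}.

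A qpsh function $\ph$ has \emph{analytic singularities} if locally
\begin{equation}\label{as}
\ph=c\log|f|^2+v,
\end{equation}
where $c>0$, $f\not\equiv0$ is a tuple of holomorphic functions, and the \emph{remainder} $v$ is bounded. Building on \cite{A,AW}, L\"ark\"ang, Raufi, Sera and Wulcan defined products of such functions in all degrees, see \cite{LRSW} and \cite[Section~2]{LSW}. If $Z=\{\ph=-\infty\}$ and $\theta,\eta$ are smooth closed real $(1,1)$-forms, one step in their recursive construction is
\[
[\theta+dd^c\ph]_\eta\w T:=\theta\w\1_{X\setminus Z}T+dd^c(\ph\1_{X\setminus Z}T)+\eta\w\1_ZT .
\]
We fix qpsh functions $\ph_1,\dots,\ph_r$ with analytic singularities and integers $m_k\ge1$ with $|m|=m_1+\dots+m_r\le n$. Given smooth closed real $(1,1)$-forms $\theta_k,\eta_k$, put
\begin{equation}\label{P}
P=[\theta_r+dd^c\ph_r]^{m_r}_{\eta_r}\w\cdots\w[\theta_1+dd^c\ph_1]^{m_1}_{\eta_1}.
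\end{equation}
For $\theta_k=\eta_k=0$ this current is written $(dd^c\ph_r)^{m_r}\w\cdots\w(dd^c\ph_1)^{m_1}$. It depends on the order of the factors.

\begin{df}
A \emph{profile} is a smooth convex function $\rho\colon\R\to\R$ that is constant near $-\infty$ and equals $t$ near $+\infty$. Given profiles $\rho_1,\dots,\rho_r$ and $s\in\R^r$, let
\begin{equation}\label{M}
M(s)=\bigwedge_{k=1}^r\big(\eta_k+\rho_k'(\ph_k+s_k)(\theta_k-\eta_k)+dd^c\rho_k(\ph_k+s_k)\big)^{m_k}.
\end{equation}
\end{df}

The functions $\rho_k(\ph_k+s_k)$ are qpsh and locally bounded, so \eqref{M} is defined by expanding it into Bedford-Taylor products.

For $r=1$ and $\theta_1=\eta_1$, the convergence $M(s)\to P$ as $s\to\infty$ is due to Andersson, B\l ocki and Wulcan, \cite{ABW}, and B\l ocki, \cite{B}. Andersson, Witt Nystr\"om and Wulcan, \cite{AWW}, extended it to functions of finite non-pluripolar energy; see also \cite[Appendix~A]{Q}. For $r\ge2$, L\"ark\"ang, Sera and Wulcan proved in \cite[Theorems~1.4, 1.6 and~4.1]{LSW} that $M(j(\nu))\to P$ provided that the remainders are \emph{smooth} and the sequence $j(\nu)\in\R^r$ is \emph{admissible}. The latter means that $j_r\to\infty$ and $j_k-qj_{k+1}\to\infty$ for all $k<r$ and \emph{every} $q\geq0$. Their proof rests on the residue theory in \cite{LS}. They point out that it needs the smoothness and a restricted class of cut-offs, and they leave open whether there is a limit when $j_1=\dots=j_r$, see \cite[Remarks~1.7, 3.3 and~4.6]{LSW}.

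To state our results we assume that there are a modification $\pi\colon X'\to X$ and a simple normal crossings divisor $D_1+\dots+D_N$ on $X'$ such that locally
\begin{equation}\label{snc}
\pi^*\ph_k=\sum_i a_{ki}\log|z_i|^2+v_k,
\end{equation}
where $D_i=\{z_i=0\}$, $a_{ki}\ge0$, and $v_k$ is bounded. This always holds after replacing $X$ by a relatively compact open subset, see Section~\ref{res}. For $k<l$ let $q_{kl}=\max\{a_{ki}/a_{li}: a_{li}>0\}$, with $\max\emptyset=0$, and let
\[
\Sigma=\Big\{s\in\R^r:\ s_k>\sum_{l>k}q_{kl}s_l\ \text{ for }k=1,\dots,r\Big\}.
\]
Our main result characterizes the paths that regularize $P$.

\begin{thm}\label{main}
There is an open convex polyhedral cone $\Gamma$, with $\Sigma\subset\Gamma\subset\R^r_{>0}$, such that the following are equivalent for sequences $j(\nu)\in\R^r$ with $\min_kj_k(\nu)\to\infty$.
\begin{enumerate}
\item[(i)] $\dist(j(\nu),\R^r\setminus\Gamma)\to\infty$.
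\item[(ii)] $M(j(\nu))\to P$ for all forms $\theta_k,\eta_k$ and all profiles.
\item[(iii)] For one fixed choice of profiles, $M(j(\nu))\to P$ whenever $\theta_k=\eta_k$ and each $\ph_k$ is replaced, in both \eqref{P} and \eqref{M}, by $\ph_k+g_k$ with $g_k$ smooth.
\end{enumerate}
\end{thm}

The inclusion $\Sigma\subset\Gamma$ gives the following at once.

\begin{cor}\label{adm}
Let $X$ be any complex manifold and let the remainders be merely bounded. Then $M(j(\nu))\to P$ for every admissible sequence. On a given relatively compact open set it suffices that $j_r\to\infty$ and $j_k-qj_{k+1}\to\infty$ for a single $q$, namely $q=\max\big(1,\max_k\sum_{l>k}q_{kl}\big)$.
\end{cor}

Next we consider arbitrary paths. Write $a_{KI}$ for the submatrix of $(a_{ki})$ with rows in $K$ and columns in $I$.

\begin{df}
Let $\Lambda$ be the set of those linear forms $s\mapsto\det(a_{KI}\,|\,s_K)$, $|K|=|I|+1$, that do not vanish identically. It contains the coordinates $s_k$. A \emph{cell} is a maximal subset of $\R^r_{>0}$ on which every $\lambda\in\Lambda$ has constant sign $+$, $-$ or $0$. A \emph{chamber} is an open cell.
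\end{df}

\begin{thm}\label{limits}
For all $w\in\R^r_{>0}$ and $b\in\R^r$ the limit
\[
M_w(b)=\lim_{t\to\infty}M(tw+b)
\]
exists. More generally, $M(j(\nu))\to M_w(b)$ whenever
\begin{equation}\label{type}
\lim_{\nu\to\infty}\lambda(j(\nu))=\lim_{t\to\infty}\lambda(tw+b)\in[-\infty,\infty]\quad\text{for all }\lambda\in\Lambda .
\end{equation}
If $w$ lies in a chamber $\sigma$, then $M_w(b)$ is the current $M_\sigma$ in \eqref{formula} below, which depends neither on $b$ nor on the profiles.
\end{thm}

Every sequence with $\min_kj_k\to\infty$ has a subsequence that satisfies \eqref{type} for some $w$ and $b$, so the theorem accounts for all cluster points. Taking $w=(1,\dots,1)$ and $b=0$ answers the question in \cite[Remark~4.6]{LSW}: \emph{the diagonal limit exists on every complex manifold}. It may depend on the profiles, see Example~\ref{wall}. When $\theta_k=\eta_k$ we can also allow general convex cut-offs as in \cite{ABW,B}, for instance $\max(t,0)$ and $\log(1+e^t)$, see Corollary~\ref{general}.

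For products of residues, the existence and local constancy of limits outside finitely many hyperplanes goes back to Passare, \cite{P}. In the present setting we handle the hyperplanes themselves, and the non-smooth remainders, by convexity. After a compactification, the action of $M(s)$ on a test form is a difference of two convex functions of $s$, each of which is linear on every chamber up to a bounded error, and a bounded convex function on a cone has a limit. The convexity of the energy along psh families is well known, \cite{BBGZ}, and Darvas, \cite{Da}, used it for the family $\max(\ph,-t)$. Linearity up to a bounded error is familiar from test configurations, \cite{PRS,BHJ}. We prove the versions that we need.

Section~\ref{res} defines $M_\sigma$ and compares it with $P$, and Section~\ref{smooth} treats smooth remainders. Theorem~\ref{limits} is proved in Section~\ref{convex} and Theorem~\ref{main} in Section~\ref{cone}. Section~\ref{further} contains the extension to general cut-offs and two examples, and Section~\ref{segre} an application to Segre currents.

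\section{Mixed Monge-Amp\`ere products on a resolution}\label{res}

We use the following facts from \cite{BT1,BT2}, see also \cite{GZ}. Products of $dd^c$ of locally bounded qpsh functions put no mass on proper analytic subsets. If $u^\delta_i$ decrease to locally bounded $u_i$, with a common smooth lower bound for $dd^cu_i^\delta$, and $G$ is continuous, then
\begin{equation}\label{BT}
G(u^\delta)\bigwedge_i dd^cu_i^\delta\to G(u)\bigwedge_i dd^cu_i .
\end{equation}

Let us justify \eqref{snc}. A compact set is covered by finitely many representations \eqref{as} of $\ph_k$. If two of them overlap at a pole, their constants $c$ have rational quotient, as one sees from the Lelong number. After raising the entries of the tuples $f$ to suitable powers, we may assume that such constants are equal. The integral closures of the ideals $(f)$ then glue to a coherent ideal sheaf, and we apply Hironaka's theorem to these $r$ sheaves.

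The function $v_k$ in \eqref{snc} is bounded and qpsh off the divisor, so it extends as a bounded qpsh function. Both $M(s)$ and $P$ are the direct images of the corresponding currents on $X'$; for $P$ see \cite[Remark~2.2]{LSW}. We suppress $\pi^*$ on forms, and put $D_I=\bigcap_{i\in I}D_i$, $D_\emptyset=X'$, and
\[
\zeta_k=\theta_k+dd^c\pi^*\ph_k-\sum_ia_{ki}[D_i]\overset{\rm loc}{=}\theta_k+dd^cv_k .
\]
If $B$ is a polynomial in the $\zeta_k$ and $\eta_k$, then $[D_I]\w B$ denotes the Bedford-Taylor product on the manifold $D_I$, pushed forward to $X'$.

Let $a_k$ be the $k$th row of $(a_{ki})$. Suppose that $|K|=|I|$ and $\det a_{KI}\neq0$, where the empty determinant is $1$. Let $y=y^{KI}(s)\in\R^N$ be the solution of
\[
a_ky=s_k\quad(k\in K),\qquad y_i=0\quad(i\notin I).
\]
We call $(K,I)$ a \emph{vertex} at $s$ if $y_i>0$ for all $i\in I$. By Cramer's rule, $y_i$ for $i\in I$ and $s_k-a_ky$ for $k\notin K$ are nonzero multiples of forms in $\Lambda$, so their signs are constant in each chamber $\sigma$. We define
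\begin{equation}\label{formula}
M_\sigma=\pi_*\sum_{(K,I)}|\det a_{KI}|\,[D_I]\w\bigwedge_{k=1}^rB_k,\qquad
B_k=\begin{cases}\zeta_k^{m_k}&\text{if }a_ky<s_k,\\[2pt]
\sum_{p=0}^{m_k-1}\zeta_k^p\w\eta_k^{m_k-1-p}&\text{if }k\in K,\\[2pt]
\eta_k^{m_k}&\text{if }a_ky>s_k,\end{cases}
\end{equation}
where the sum is over the vertices at any $s\in\sigma$.

\begin{lma}\label{lex}
If the chamber $\sigma$ meets $\Sigma$, then $M_\sigma=P$.
\end{lma}

\begin{proof}
We first compute $P$ on $X'$. Let $T=[D_I]\w B$ be as above. If $a_{ki}>0$ for some $i\in I$, then $T$ is supported in the polar set of $\pi^*\ph_k$, so the operator $[\theta_k+dd^c\pi^*\ph_k]_{\eta_k}$ multiplies $T$ by $\eta_k$. Otherwise $T$ has no mass on this set, and the operator maps $T$ to $\zeta_k\w T+\sum_ia_{ki}[D_{I\cup\{i\}}]\w B$. This is the Poincar\'e-Lelong formula if the $v_l$ are smooth, and it follows in general by monotone continuity, \cite[Chapter~III, 4.5 and~4.9]{De}. In the second case the $m_k$th power of the operator thus maps $T$ to
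\[
\zeta_k^{m_k}\w T+\sum_ia_{ki}[D_{I\cup\{i\}}]\w B\w\sum_{p=0}^{m_k-1}\zeta_k^p\w\eta_k^{m_k-1-p}.
\]
Call $(K,I)$ \emph{triangular} if $K=\{k_1<\dots<k_t\}$ and $I$ has a (necessarily unique) ordering $i_1,\dots,i_t$ with $a_{k_pi_p}>0$ and $a_{k_pi_{p'}}=0$ for $p'<p$. Call $k\notin K$ \emph{absorbed} if $a_{ki_p}>0$ for some $p$ with $k_p<k$. By induction, $P$ is given by the sum \eqref{formula} taken over the triangular pairs, with $B_k=\eta_k^{m_k}$ for absorbed $k$ and $B_k=\zeta_k^{m_k}$ for the other $k\notin K$.

Now let $s\in\sigma\cap\Sigma$. For $L\subset\{k+1,\dots,r\}$ put $J(L)=\{i: a_{li}>0\text{ for some }l\in L\}$. If $y\geq0$ and $a_ly\le s_l$ for $l\in L$, then
\begin{equation}\label{key}
\sum_{i\in J(L)}a_{ki}y_i\le\sum_{l\in L}q_{kl}\,a_ly<s_k .
\end{equation}
If $(K,I)$ is a vertex, apply \eqref{key} with $k=k_p$ and $L=\{k_{p+1},\dots,k_t\}$. Since $a_{k_p}y=s_{k_p}$, there is an $i_p\in I\setminus J(L)$ with $a_{k_pi_p}>0$. Hence $(K,I)$ is triangular. Conversely, if $(K,I)$ is triangular and we solve successively for $y_{i_t},\dots,y_{i_1}$, then \eqref{key} shows that each is positive.

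If $k\notin K$ is not absorbed, \eqref{key} with $L=\{l\in K:l>k\}$ gives $a_ky<s_k$. Suppose finally that $a_{ki_p}>0$ with $k_p<k$, and that $a_ky\le s_k$. Then \eqref{key} for the row $k_p$ and $L=\{k,k_{p+1},\dots,k_t\}$ gives $a_{k_p}y<s_{k_p}$, which is false. So $a_ky>s_k$ for absorbed $k$, and the two sums agree.
\end{proof}

\section{Smooth remainders}\label{smooth}

From now on we write $u_k=\ph_k+s_k$ and $\Delta(s)=\min_{\lambda\in\Lambda}|\lambda(s)|$.

\begin{prop}\label{exp}
Assume that the $v_k$ in \eqref{snc} are smooth. For each test form $\xi$ there are $c,C>0$ such that
$|\langle M(s)-M_\sigma,\xi\rangle|\le Ce^{-c\Delta(s)}$
for all chambers $\sigma$ and all $s\in\sigma$.
\end{prop}

\begin{proof}
After pulling back to $X'$ and using a partition of unity, we may assume that $X$ is the unit polydisc and that $u_k=s_k-a_ky+v_k$, where $y_i=-\log|z_i|^2$. The matrix now has $n$ columns, each of which is a column of the original matrix or zero. With $\beta_k=\zeta_k-\eta_k$ and $h_{kl}=(\rho_k')^l$, the $k$th factor of \eqref{M} is, as in \cite[Lemma~4.3]{LSW},
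\[
\eta_k^{m_k}+\sum_{l=1}^{m_k}\binom{m_k}{l}\eta_k^{m_k-l}\w\beta_k^{l-1}\w\big(h_{kl}(u_k)\beta_k+h_{kl}'(u_k)\,du_k\w d^cu_k\big).
\]
It is therefore enough to prove the following. Let $J,K\subset\{1,\dots,r\}$ be disjoint, and let $h_k$ be smooth functions equal to $0$ near $-\infty$ and to $1$ near $+\infty$. Then, on each test form,
\begin{equation}\label{claim}
\prod_{k\in J}h_k(u_k)\bigwedge_{k\in K}h_k'(u_k)\,du_k\w d^cu_k=\sum_I|\det a_{KI}|\,[D_I]+O(e^{-c\Delta}),
\end{equation}
where the sum is over the $I$ such that $(K,I)$ is a vertex and $a_ky^{KI}<s_k$ for all $k\in J$. Indeed, summing over $l$ and $J$ then produces the factors $B_k$.

We have $du_k\w d^cu_k=\frac i{2\pi}\partial u_k\w\bar\partial u_k$ and
\[
\bigwedge_{k\in K}\partial u_k=\sum_I\frac{dz_I}{z_I}\w\psi_I .
\]
Here $I$ runs over the sets for which $a_{KI}$ has linearly independent columns, the forms $\psi_I$ are smooth and independent of $s$, and $\psi_I=\det a_{KI}$ if $|I|=|K|$. The left side of \eqref{claim} thus splits into terms indexed by pairs $(I,I')$. Write $|y_{I^c}|=\sum_{i\notin I}y_i$. The action of the $(I,I')$ term on a test form is bounded by a constant times
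\[
\int_Se^{-(|y_{I^c}|+|y_{I'^c}|)/2}\,dy,\qquad S=\{y\in\R^n_{\geq0}:|a_ky-s_k|\le C\text{ for }k\in K\}.
\]
The slices of $S$ with $y_{I^c}$ fixed have uniformly bounded diameter. Hence the part of the integral where $|y_{I^c}|+|y_{I'^c}|\geq A$ is $O(e^{-A/4})$. In particular all terms are bounded, and we may assume that $\Delta$ is large.

Suppose that $I_0=I\cap I'$ has fewer than $|K|$ elements. Choose $K_0\subset K$ with $|K_0|=|I_0|+1$ such that $a_{K_0I_0}$ has rank $|I_0|$. The form $\lambda=\det(a_{K_0I_0}\,|\,s_{K_0})$ belongs to $\Lambda$ and annihilates the columns of $a$ indexed by $I_0$. On $S$ we therefore have
\[
\Delta\le|\lambda(s)|\le|\lambda(ay)|+C\le C(|y_{I^c}|+|y_{I'^c}|+1),
\]
so the term is $O(e^{-c\Delta})$.

The remaining terms have $I=I'$ and $|I|=|K|$, and they equal
\[
|\det a_{KI}|^2\prod_{k\in J}h_k(u_k)\prod_{k\in K}h_k'(u_k)\bigwedge_{i\in I}\frac i{2\pi}\frac{dz_i\w d\bar z_i}{|z_i|^2}.
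\]
Fix a small $\epsilon>0$. Up to an exponentially small error we may restrict to $|y_{I^c}|\le\epsilon\Delta$. On the support we then have $|y-y^{KI}|\le C(\epsilon\Delta+1)$, whereas the numbers $y_i^{KI}$, $i\in I$, and $s_k-a_ky^{KI}$, $k\in J$, have modulus at least $c\Delta$, with $c$ independent of $\epsilon$. If one of them is negative, the restricted term vanishes. If all are positive, then $h_k(u_k)=1$ for $k\in J$, and $z_I$ is exponentially small. We may then set $z_I=0$ in the $v_k$ and in the test form, again with an exponentially small error. Integration over the arguments of $z_I$ replaces the last factor by $dy_I$, and $\int\prod_{k\in K}h_k'(u_k)\,dy_I=|\det a_{KI}|^{-1}$. This gives \eqref{claim}.
\end{proof}

\section{Convexity and existence of the limits}\label{convex}

For multi-indices $\alpha,l$ with $\alpha+l\le m$, profiles $\rho_k$, and a real test form $\beta$ of bidegree $(n-|l|,n-|l|)$, consider
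\begin{equation}\label{Phi}
\Phi(s)=\int_X\prod_k\rho_k'(u_k)^{\alpha_k}\bigwedge_k\big(dd^c\rho_k(u_k)\big)^{l_k}\w\beta .
\end{equation}
Its \emph{order} is $|l|$ if $\alpha=0$, and $|l|+1$ otherwise. Let $\cC_p$ be the real span of all such functions of order at most $p$, and let $\cC=\cC_{|m|}$. Thus $\cC_0$ consists of constants.

The space $\cC$ is also the span of the functions $\langle M(s),\xi\rangle$, for all choices of $\theta_k,\eta_k,\rho_k$ and real test forms $\xi$. One inclusion follows by expanding \eqref{M}. For the other, take $\eta_k=x_k\gamma$ and $\theta_k-\eta_k=x_k'\gamma$, where $\gamma$ is a closed real $(1,1)$-form. The coefficient of $x^{m-\alpha-l}(x')^\alpha$ in $M(s)$ is a positive multiple of the current in \eqref{Phi} times $\gamma^{|m|-|l|}$. Since $|m|\le n$, a partition of unity and polarization show that $\beta$ is a finite sum of forms $\gamma^{|m|-|l|}\w\xi$.

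Suppose for a moment that $(X,\omega)$ is compact K\"ahler. For bounded $\omega$-psh functions $U_0,\dots,U_n$, put $\omega_i=\omega+dd^cU_i$, and let $\omega_{\hat\imath}$ be the product of all these currents except $\omega_i$. The mixed energy is
\[
\sum_{i=0}^n\int_XU_i\,\omega_0\w\cdots\w\omega_{i-1}\w\omega^{n-i}.
\]
By integration by parts, replacing $U_i$ with $U_i'$ changes it by $\int_X(U_i'-U_i)\,\omega_{\hat\imath}$. It is therefore increasing in each $U_i$ and Lipschitz for the supremum norm. By \eqref{BT} it is continuous along decreasing sequences. If the $\ph_k$ are $\omega$-psh and $\tilde\rho$ is a profile, we let $\E(s)$ be the mixed energy of the list that consists of $m_k$ copies of $\tilde\rho(u_k)$ for each $k$, completed by zeros.

\begin{lma}\label{ineq}
Let $(X,\omega)$ be a compact K\"ahler manifold, or a ball with a constant K\"ahler form. Assume that $\omega+2dd^c\ph_k\geq0$ for all $k$, and let $\Phi\in\cC_p$, $p\geq1$.
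\begin{enumerate}
\item[(a)] For each $e\in\R^r$ there are $\Psi\in\cC_p$ and $R\in\cC_{p-1}$ such that
\[
\pm\partial_e^2\Phi\le\partial_e\Psi-R
\]
as distributions on every line parallel to $e$. Moreover, $R$ is a sum of functions \eqref{Phi} in which $\beta$ is $d$ of a test form.
\item[(b)] If $X$ is compact, there are a profile $\tilde\rho$ and a constant $C$, both independent of the $\ph_k$, such that $C\E\pm\Phi$ are convex on $\R^r$.
\end{enumerate}
\end{lma}

\begin{proof}
We may assume that the $\ph_k$ are smooth. Indeed, they are decreasing limits of smooth $\omega/2$-psh functions, by \cite{BK} or by convolution on a smaller ball. Under this approximation $\Phi,\Psi,R$ and $\E$ converge pointwise and locally boundedly, by \eqref{BT} and the Chern-Levine-Nirenberg inequality, and the constants below do not depend on the $\ph_k$.

Choose $\tilde\rho$ with $\tilde\rho''>0$ on the supports of $\rho_k''$ for all the profiles that occur in $\Phi$. Restrict to a line $s+xe$, let $x$ be the real part of a coordinate on $\C$, and regard the $u_k$ as functions on $X\times\C$. There
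\[
\Omega_k:=\omega+dd^c\tilde\rho(u_k)\geq\tfrac12\omega+\tilde\rho'(u_k)\big(\tfrac12\omega+dd^c\ph_k\big)+\tilde\rho''(u_k)\,du_k\w d^cu_k,
\]
and the three terms on the right are semipositive. Hence $\omega\le2\Omega_k$, and for $g=(\rho_k')^{\alpha_k}$,
\begin{equation}\label{dom}
\pm dd^c\rho_k(u_k)\le C\Omega_k,\qquad \pm dd^cg(u_k)+dg(u_k)\w d^cg(u_k)\le C\Omega_k .
\end{equation}
Let $\chi\geq0$ be a test function on $X$ that equals $1$ on the supports of the test forms in $\Phi$. For $l\le m$ define $H_l\geq0$ by the fibre integral
\[
H_l\,dx\w d^cx=\int_X\chi\,\omega^{n+1-|l|}\w\bigwedge_k\Omega_k^{l_k}.
\]
Consider one term \eqref{Phi}. We may assume that $\beta=f\beta_0$, where $f$ is a test function and $\beta_0$ is a product of closed real $(1,1)$-forms. Let $G=f\prod_k\rho_k'(u_k)^{\alpha_k}$. By \eqref{dom}, the Leibniz rule and the Cauchy-Schwarz inequality, $\pm dd^cG\le C\chi(\omega+\sum_{\alpha_k>0}\Omega_k)$. Fibre integration commutes with $dd^c$, and the other factors in \eqref{Phi} are closed. Therefore
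\begin{equation}\label{hess}
|\partial_e^2\Phi|\le C\Big(H_l+\sum_{\alpha_k>0}H_{l+1_k}\Big),
\end{equation}
where $1_k$ is the $k$th unit vector and $C$ is independent of $e$. All multi-indices on the right are $\le m$ and have length at most $p$.

To compute $H_l$, let $U_0,\dots,U_n$ consist of $l_k$ copies of $\tilde\rho(u_k)$ for each $k$, completed by zeros. Dots denote $\partial_e$, and $d,d^c$ now act on $X$ only. Expanding the product gives
\[
H_l=\sum_i\int_X\chi\,\ddot U_i\,\omega_{\hat\imath}-\sum_{i\neq i'}\int_X\chi\,d\dot U_i\w d^c\dot U_{i'}\w\omega_{\hat\imath\hat\imath'},
\]
where $\omega_{\hat\imath\hat\imath'}$ omits both $\omega_i$ and $\omega_{i'}$. Put
\[
\Psi_l=\sum_i\int_X\chi\,\dot U_i\,\omega_{\hat\imath},\qquad
R_l=\frac12\sum_{i\ne i'}\int_X\dot U_i\dot U_{i'}\,\omega_{\hat\imath\hat\imath'}\w dd^c\chi .
\]
Differentiating $\Psi_l$, and moving $dd^c$ onto $\dot U_i\dot U_{i'}$ in $R_l$, we find that $H_l=\partial_e\Psi_l-R_l$. Each nonzero $\dot U_i$ has the form $e_k\tilde\rho'(u_k)$, so $\Psi_l\in\cC_{|l|}$ and $R_l\in\cC_{|l|-1}$; for $l=0$ both vanish. With \eqref{hess} this proves (a).

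If $X$ is compact, take $\chi=1$. Then $R_m=0$ and $\Psi_m=\partial_e\E$, so $H_m=\partial_e^2\E$. Since $H_l\le2^{|m|-|l|}H_m$, (b) follows from \eqref{hess}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{limits}]
Let $\Phi(s)=\langle M(s),\xi\rangle$ with $\xi$ real.

\emph{Step 1: compactification.} We may pull back to $X'$ and assume that $\xi$ is supported in a small coordinate ball around a point $0$, near which \eqref{snc} holds. View the ball as a subset of $Y=(\PP^1)^n$ and put
\[
\psi_k=\sum_ia_{ki}\log\frac{|z_i|^2}{1+|z_i|^2}.
\]
Near $0$ the function $\ph_k-\psi_k$ is bounded and qpsh. Take its maximum with a smooth function on $Y$ that is very negative on the support of $\xi$ and very large outside a slightly bigger ball. This extends it to a bounded qpsh function $\tilde v_k$ on $Y$. We extend $\theta_k$ and $\eta_k$ by cutting off local potentials. Neither $M(s)$ nor \eqref{formula} changes near the support of $\xi$, so we may assume that $X=Y$ and $\ph_k=\psi_k+\tilde v_k$.

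By \cite{BK} there are smooth $\tilde v_k^\delta$ that decrease to $\tilde v_k$, with a common lower bound for $dd^c\tilde v_k^\delta$. Choose a K\"ahler form $\omega$ so that $\psi_k$, $\ph_k$ and $\psi_k+\tilde v_k^\delta$ are all $\omega/2$-psh. Any product of $n$ currents of the form $\omega$ or $\omega+dd^c\rho_k(u_k)$ has mass $\int_Y\omega^n$, so $\Phi$ is bounded on $\R^r$. Let $C$ and $\E$ be as in Lemma~\ref{ineq}(b). The convex functions $C\E\pm\Phi$ are within bounded distance of the Lipschitz function $C\E$. Hence they are Lipschitz, and so is $\Phi$.

\emph{Step 2: for each chamber $\sigma$ there is a linear form $L_\sigma$, independent of the $\tilde v_k$, such that $F=\E-L_\sigma$ is bounded on $\bar\sigma$.} Replacing the $\tilde v_k$ by $0$ changes $\E$ by a bounded function, so assume that $\tilde v_k=0$. The partial derivatives of $\E$ belong to $\cC$. By Proposition~\ref{exp} there is thus a linear form $L_\sigma$ such that $|\nabla F|\le Ce^{-c\Delta}$ on $\sigma$. Fix $e\in\sigma$. For $s\in\bar\sigma$ and $x\geq0$ we have $\Delta(s+xe)\geq x\Delta(e)$. It follows that $|F(s+xe)-F(s)|\le C'$ uniformly in $s$ and $x$, and that $F(s+xe)-F(xe)\to0$ as $x\to\infty$. Therefore $|F(s)-F(0)|\le2C'$.

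\emph{Step 3: convergence.} Let $\tau$ be the cell that contains $w$. It is an open convex cone in the space $V=\bigcap_{\lambda(w)=0}\ker\lambda$. Choose a chamber $\sigma$ with $\tau\subset\bar\sigma$ and let $F=\E-L_\sigma$. The functions $CF\pm\Phi$ are convex and bounded on $b+\tau$. They are therefore non-increasing along every half-line in $b+\tau$ with direction in $\tau$.

Condition \eqref{type} means that $j(\nu)=b+w(\nu)+o(1)$, where $w(\nu)\in V$ and $\lambda(w(\nu))\to\pm\infty$ according to the sign of $\lambda(w)$ whenever $\lambda(w)\ne0$. For each $w'\in\tau$ we thus have $w(\nu)-w'\in\tau$ for large $\nu$. Using the Lipschitz property to remove the term $o(1)$, we get
\[
(CF\pm\Phi)(j(\nu))\to\inf_{b+\tau}(CF\pm\Phi).
\]
Subtracting, we see that $\Phi(j(\nu))$ has a limit that depends only on $\tau$ and $b$.

\emph{Step 4: the limit in a chamber.} Let $\tau=\sigma$. Now \eqref{type} does not involve $b$, so we take $b=0$ and call the limit $\Phi_\sigma$. The argument in Step 3 also shows that $F$ tends to $\inf_\sigma F$. The monotonicity of $CF\pm\Phi$ then gives
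\begin{equation}\label{rate}
|\Phi(s)-\Phi_\sigma|\le C\big(F(s)-\inf_\sigma F\big),\qquad s\in\sigma .
\end{equation}
Apply this to the functions $\psi_k+\tilde v_k^\delta$, for which $C$ and $L_\sigma$ are the same, and mark the corresponding objects with $\delta$. Proposition~\ref{exp} identifies the limit, and $F^\delta\geq F$, so
\[
|\Phi^\delta(s)-\langle M^\delta_\sigma,\xi\rangle|\le C\big(F^\delta(s)-\inf_\sigma F\big).
\]
Let $\delta\to0$ and use \eqref{BT} on $Y$ and on each $D_I$. We obtain \eqref{rate} with $\langle M_\sigma,\xi\rangle$ in place of $\Phi_\sigma$. The right side can be made arbitrarily small, and hence $\Phi_\sigma=\langle M_\sigma,\xi\rangle$.
\end{proof}

Suppose that $\min_kj_k(\nu)\to\infty$, and pass to a subsequence along which all $\lambda(j(\nu))$ converge in $[-\infty,\infty]$. Let $V$ be the common kernel of the forms with a finite limit. Then $j(\nu)=b+w(\nu)+o(1)$ with $w(\nu)\in V$, and \eqref{type} holds with $w=w(\nu_0)$ for any large $\nu_0$. This proves the claim after Theorem~\ref{limits}.

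\section{The optimal cone}\label{cone}

By Section~\ref{convex}, every $\Phi\in\cC$ is bounded and Lipschitz and has limits $\Phi_w(b)=\lim_t\Phi(tw+b)$. The function $\Phi_w$ depends only on the cell of $w$, and it is a constant $\Phi_\sigma$ if this cell is a chamber $\sigma$. Comparing coefficients in \eqref{formula}, as at the beginning of Section~\ref{convex}, we see that in a chamber the current in \eqref{Phi} tends to a linear combination of currents $\pi_*([D_I]\w\bigwedge_k(dd^cv_k)^{p_k})$. These are closed. Thus
\begin{equation}\label{Rzero}
R_\sigma=0\quad\text{for $R$ as in Lemma~\ref{ineq}(a) and every chamber }\sigma .
\end{equation}

Let $\epsilon>0$ be so small that $\lambda(w+\epsilon e)$ has the sign of $\lambda(w)$ whenever $\lambda(w)\ne0$. Then
\begin{equation}\label{diag}
\lim_{x\to+\infty}\Phi_w(b+xe)=\Phi_{w+\epsilon e}(b).
\end{equation}
Indeed, if $x_\nu\to\infty$ and $t_\nu\to\infty$ fast enough, then $\Phi(t_\nu w+b+x_\nu e)-\Phi_w(b+x_\nu e)\to0$, and the sequence $t_\nu w+b+x_\nu e$ satisfies \eqref{type} for $w+\epsilon e$ and $b$.

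Fix a chamber $\sigma_0$ that meets $\Sigma$, so that $M_{\sigma_0}=P$ by Lemma~\ref{lex}. Define
\[
\Gamma_p=\{w\in\R^r_{>0}:\ \Phi_w\equiv\Phi_{\sigma_0}\text{ for all }\Phi\in\cC_p\},\qquad\Gamma=\Gamma_{|m|}.
\]
Each $\Gamma_p$ is a union of cells, and it is open by \eqref{diag}.

\begin{prop}\label{convexcone}
The cones $\Gamma_p$ are convex.
\end{prop}

\begin{proof}
We use induction on $p$, starting from $\Gamma_0=\R^r_{>0}$. Let $w$ be an interior point of a segment with endpoints $w_0,w_1\in\Gamma_p$. Since $\Gamma_p$ is open, we may move the endpoints slightly, keeping $w$ on the segment, so that they lie in chambers and $e=w_1-w_0$ lies in no hyperplane $\ker\lambda$. All but finitely many points of the segment then lie in chambers. By the induction hypothesis the segment is contained in $\Gamma_{p-1}$.

Let $\Phi\in\cC_p$. Using a partition of unity and Lemma~\ref{ineq}(a) in small balls, we get $\Psi\in\cC_p$ and $R\in\cC_{p-1}$ with $\pm\partial_e^2\Phi\le\partial_e\Psi-R$. For $w'$ on the segment we have $R_{w'}\equiv R_{\sigma_0}=0$ by \eqref{Rzero}. Let $t\to\infty$ in the inequality on the line $x\mapsto tw'+b+xe$. By dominated convergence,
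\begin{equation}\label{onwall}
\pm\frac{d^2}{dx^2}\Phi_{w'}(b+xe)\le\frac d{dx}\Psi_{w'}(b+xe).
\end{equation}
In particular $\Psi_{w'}(b+xe)$ is non-decreasing in $x$. By \eqref{diag}, its limits at $-\infty$ and $+\infty$ are the numbers $\Psi_\sigma$ for the chambers met just before and just after $w'$. So $\Psi_\sigma$ is non-decreasing along the segment. It equals $\Psi_{\sigma_0}$ at both ends, and hence it is constant.

The right side of \eqref{onwall} therefore vanishes for all $w'$ and $b$. It follows that $\Phi_{w'}(b+xe)$ is affine and bounded in $x$, hence constant. By \eqref{diag} this constant equals $\Phi_\sigma$ for both the preceding and the following chamber. Moving along the segment from $w_0$, we conclude that $\Phi_w\equiv\Phi_{\sigma_0}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
The cone $\Gamma$ is open, convex and a finite union of cells. So it is polyhedral, and it is the interior of the closure of the union of the chambers that it contains. These are the chambers $\sigma$ such that
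\begin{equation}\label{good}
M_\sigma=P\quad\text{for all }\theta_k,\eta_k .
\end{equation}
Lemma~\ref{lex} now gives $\Sigma\subset\Gamma$.

By passing to subsequences, it suffices to prove the equivalences when $j(\nu)$ satisfies \eqref{type} for some $w$ and $b$. In this case (i) holds if and only if $w\in\Gamma$. Indeed, $j(\nu)$ stays at bounded distance from the cell of $w$, which is disjoint from $\Gamma$ if $w\notin\Gamma$. On the other hand, for large $\nu$ the ball of any fixed radius around $j(\nu)$ is covered by cells whose closures contain $w$, and these lie in $\Gamma$ if $w\in\Gamma$.

If $w\in\Gamma$, then (ii) holds by Theorem~\ref{limits}. Conversely, $\rho_k(t+b_k')-b_k'$ is a profile for each $b_k'\in\R$. So (ii) implies that $M_w\equiv P$ for all choices of forms and profiles, that is, $w\in\Gamma$.

The currents $M_\sigma$ and $P=M_{\sigma_0}$ depend on $\theta_k$ and $v_k$ only through $\zeta_k$. Hence \eqref{good}, and with it $\Gamma$, is unchanged when smooth functions are added to the $\ph_k$. Thus (i) implies (iii).

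Finally assume (iii). Since we may add constants to the $g_k$, we get $M_w\equiv P$ for all the data in (iii). By \eqref{diag}, $M_\sigma=P$ for these data and every chamber with $w\in\bar\sigma$. Given arbitrary $\theta_k,\eta_k$, we can write $\theta_k=\eta_k+dd^cg_k$ near any given point, with $g_k$ smooth on $X$. There the data $(\ph_k,\theta_k,\eta_k)$ and $(\ph_k+g_k,\eta_k,\eta_k)$ give the same $\zeta_k$. So all these chambers satisfy \eqref{good}, and $w\in\Gamma$.
\end{proof}

\begin{remark}
Let $X$ be compact K\"ahler. By Lemma~\ref{ineq}(b) we can take $\Psi=C\partial_e\E$ and $R=0$ in the proof of Proposition~\ref{convexcone}. Thus a chamber lies in $\Gamma$ if and only if $\nabla\E$ has the same limit there as in $\sigma_0$. By \eqref{formula} these limits are intersection numbers on $X'$. In particular, $\Gamma$ then depends only on $m$ and on the classes of the $\ph_k$ modulo bounded functions.
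\end{remark}

\begin{remark}
Theorem~\ref{main} concerns all background forms at once. For one fixed choice, such as $\theta_k=\eta_k=0$, there may be further good paths. The proof shows that $M(j(\nu)+b)\to P$ for all $b\in\R^r$ if and only if (i) holds with $\Gamma$ replaced by $\{w:M_w\equiv P\}$. This is an open union of cells that contains $\Gamma$. We do not determine it in general, since we have no closed formula for $M_w(b)$ when $w$ is not in a chamber.
\end{remark}

\section{General cut-offs and examples}\label{further}

Let $\chi\colon\R\to\R$ be convex, bounded from below, and of slope $1$ at $+\infty$. Then
\begin{equation}\label{chi}
\chi(t)=\chi(-\infty)+\int\max(t+x,0)\,d\mu(x)
\end{equation}
for a probability measure $\mu$ on $\R$. The normalization of the slope is harmless, since the $\ph_k$ are locally bounded from above.

\begin{cor}\label{general}
Assume that $\theta_k=\eta_k$ for all $k$. Then Theorem~\ref{limits} remains true if the profiles are replaced by functions \eqref{chi}. Moreover, let $\chi_{k,\nu}$ be functions \eqref{chi} with measures $\mu_{k,\nu}$, and assume that for every $A>0$ the set $\{s:\dist(s,\R^r\setminus\Gamma)\le A\}$ has $\mu_{1,\nu}\otimes\dots\otimes\mu_{r,\nu}$-measure tending to $0$. Then
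\[
\bigwedge_{k=1}^r\big(\theta_k+dd^c\chi_{k,\nu}(\ph_k)\big)^{m_k}\to P .
\]
\end{cor}

\begin{proof}
By the binomial theorem it suffices to study the products with $\theta_k=0$ and exponents $l\le m$. Step 1 in Section~\ref{convex} bounds their masses locally, uniformly in $s$ and in the cut-offs. Hence, by integration by parts, changing the cut-offs by at most $\epsilon$ changes the action on a test form by $O(\epsilon)$, uniformly in $s$. Since $\max(t,0)$ is a uniform limit of profiles, the currents
\[
N(s)=\bigwedge_k\big(dd^c\max(\ph_k,-s_k)\big)^{l_k}
\]
converge under condition \eqref{type}. Along sequences as in Theorem~\ref{main}(i), and in chambers, they have the same limits as for profiles.

We now average, cf.\ \cite{ABW,AWW}. Let $\ph^x=\max(\ph_k,-x)$, and let $T$ be a product of $dd^c$ of locally bounded qpsh functions. If $x\le x'$, then $\ph^x-\ph^{x'}$ vanishes outside the open set $\{\ph_k<-x\}$, while $dd^c\ph^x\w T$ vanishes on this set. Applying $dd^c$ to their product gives $dd^c\ph^{x'}\w dd^c\ph^x\w T=(dd^c\ph^x)^2\w T$. By \eqref{chi} and Fubini's theorem,
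\[
\bigwedge_k\big(dd^c\chi_k(\ph_k)\big)^{l_k}=\int N(s)\,d\mu_1^{(l_1)}(s_1)\cdots d\mu_r^{(l_r)}(s_r).
\]
Here $\mu^{(p)}\le p\mu$ is the law of the minimum of $p\geq1$ independent variables with law $\mu$, and $\mu^{(0)}=\mu$. Both statements follow, since $N(s)$ has locally uniformly bounded mass.
\end{proof}

\begin{ex}\label{wall}
On $\C^2$ let $x=\log|z_1|^2$, $\ph_1=qx+v(z_2)$ and $\ph_2=x$, where $q>0$ and $v=|z_2|^2+2\operatorname{Re}z_2^2$. Take $m=(1,1)$, $\theta_k=\eta_k=0$ and $\rho_1=\rho_2=\rho$. Then $q_{12}=q$, $P=[z_1=0]\w dd^cv$, and
\[
M(s)=\rho''(x+s_2)\,dx\w d^cx\w dd^c_{z_2}\rho(qx+v+s_1).
\]
If $j_2\to\infty$ and $j_1-qj_2\to b\in\R$, the limit is
\[
[z_1=0]\w dd^c\hat\rho(v+b),\qquad\text{where }\hat\rho(t)=\int\rho(qx+t)\rho''(x)\,dx .
\]
It depends on $b$ and on $\rho$, also on the diagonal $q=1$, $b=0$. It vanishes where $v$ is very negative, so it differs from $P$. For $b=-\infty$ the limit is $0$. Thus $M(j(\nu))\to P$ if and only if $j_1-qj_2\to\infty$. So here $\Gamma=\Sigma$, and the value of $q_{12}$ is sharp already for $\theta_k=\eta_k=0$.
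\end{ex}

\begin{ex}
Corollary~\ref{adm} does not extend to the class of functions of finite non-pluripolar energy from \cite{AWW}. On $\{|z_1|<1\}\subset\C^2$, both $\ph_1=\log|z_1|^2$ and $\ph_2=|z_2|^2-\log(-\log|z_1|^2)$ belong to this class. Take $m=(1,1)$ and $\theta_k=\eta_k=0$. If first $s_1\to\infty$, then $M(s)$ tends to $[z_1=0]\w dd^c\rho_2(\ph_2+s_2)=0$. Along the admissible sequence $(\nu^2,\nu)$, however, $\ph_2+\nu\geq\nu-2\log\nu-O(1)$ on the support of $dd^c\rho_1(\ph_1+\nu^2)$. The limit is therefore $[z_1=0]\w dd^c|z_2|^2\ne0$.
\end{ex}

\section{Segre currents}\label{segre}

Let $E\to X$ be a holomorphic vector bundle of rank $\kappa$. Let $h$ be a Griffiths semipositive singular metric on $E$ such that the induced metric $e^{-\phi}$ on $\mathcal O_{\PP(E)}(1)$ has analytic singularities, with bounded remainders. Choose a smooth metric $e^{-\psi}$ on this line bundle, and put $\theta=dd^c\psi$ and $\ph=\phi-\psi$. Let $\varpi\colon W\to X$ be the fibre product of $t$ copies of $\PP(E)$, and let $\theta_i,\ph_i$ be the pullbacks from the $i$th copy. The current $s_{k_t}(E,h,\theta)\w\cdots\w s_{k_1}(E,h,\theta)$ of \cite{LRSW} is $(-1)^{k_1+\dots+k_t}\varpi_*P$, where $P$ is formed with $\eta_i=\theta_i$ and $m_i=k_i+\kappa-1$. Fix a profile $\rho$ and let
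\[
S(j)=(-1)^{k_1+\dots+k_t}\varpi_*\bigwedge_{i=1}^t\big(\theta_i+dd^c\rho(\ph_i+j_i)\big)^{k_i+\kappa-1},\qquad j\in\R^t .
\]

\begin{cor}
Along every admissible sequence, $S(j)$ tends to $s_{k_t}(E,h,\theta)\w\cdots\w s_{k_1}(E,h,\theta)$. Moreover, $S(\nu,\dots,\nu)$ converges as $\nu\to\infty$ to a closed current that is symmetric in $k_1,\dots,k_t$ and represents the de Rham class $s_{k_t}(E)\cdots s_{k_1}(E)$.
\end{cor}

\begin{proof}
Since $\varpi$ is proper, the convergence follows from Corollary~\ref{adm} and Theorem~\ref{limits}. Each current $S(\nu,\dots,\nu)$ is symmetric in the $k_i$ and lies in the given class, and both properties pass to weak limits.
\end{proof}

The first statement extends \cite[Corollary~5.1]{LSW} to all the metrics considered in \cite{LRSW}; the approximating currents are smooth if the remainders are. The second gives a commutative product of Segre currents, which may depend on $\rho$.

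\end{document}
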